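\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\IN}{\mathbb N}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\newcommand{\St}{\mathrm{St}}
\newcommand{\e}{\varepsilon}
\newcommand{\ld}{\backslash}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Each topological Moufang loop is completely regular}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every topological Moufang loop is completely regular. More precisely, for each neighborhood $V$ of the unit there is a continuous pseudometric $d$ such that $d(a,b)<1$ implies $b\in aV$. So Pontryagin's theorem remains true when associativity is replaced by the Moufang identity, although the left entourages of a Moufang loop need not generate even a quasi-uniformity. It follows that topological Moufang loops of countable pseudocharacter are submetrizable. The proof uses a criterion for normality of open covers, which also shows that each separable rectifiable space is completely regular. This answers two problems of Arhangel'skii and Tkachenko for Moufang loops and for separable rectifiable spaces.
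\end{abstract}
\maketitle

How much of the group structure is needed for Pontryagin's theorem on the complete regularity of topological groups? Banakh and Ravsky \cite{BR} showed that for regular spaces one can give up the continuity of the inversion. The other natural thing to give up is associativity. The regularity of Hausdorff topological loops has been known since the 1950s (see \cite{Ma}, and \cite{Ho}, \cite{HS} for the general theory), and Gul'ko \cite{Gu} extended it to rectifiable spaces. Arhangel'skii and Tkachenko ask whether every regular rectifiable space is Tychonoff, and whether it is submetrizable when it has countable pseudocharacter (see \cite[Problems 5.7.7, 5.7.8]{AT} and \cite[Questions 7.2, 7.3]{LS}). The same questions were posed for gyrogroups (see \cite{At}, \cite{BL}).

The affirmative answers known to us are of two kinds. Some assume a strong topological property, such as first countability \cite{Gu} or local compactness \cite{LZZ}. The others assume a substitute for associativity which allows one to repeat the classical argument: an invariant uniformity \cite{Hu}, micro-associativity \cite{AM}, \cite{JX}, a base invariant under gyrations \cite{BL}, or right cancellability \cite{Za}.

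Here both questions are answered affirmatively for all Moufang loops, with no further assumption on the topology (Theorem~\ref{t:main}). This classical family of loops contains the groups, the sphere $S^7$ of unit octonions, and the loops of units of alternative rings. The usual argument is unavailable in it (Remark~\ref{r:ex}). We replace it by a criterion for normality of covers (Theorem~\ref{t:crit}), combined with a rearrangement of commutators of Bol reflections (Lemma~\ref{l:sort}). The criterion also answers both questions for separable rectifiable spaces (Theorem~\ref{t:sep}). We do not settle them for arbitrary loops or gyrogroups.

We begin with the necessary facts on covers (see \cite{En} for details). No separation axioms are assumed unless stated. All covers and neighborhoods are open. For a cover $\U$ of a space $X$ and a set $A\subset X$ put $\St(A,\U)=\bigcup\{U\in\U:U\cap A\ne\emptyset\}$, $\St^0(A,\U)=A$ and $\St^{n+1}(A,\U)=\St(\St^n(A,\U),\U)$. The {\em meet} of two covers consists of the pairwise intersections of their members. A cover is {\em normal} if it is refined by the open unit balls of some continuous pseudometric. We use two classical results.
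\begin{itemize}
\item {\em Stone's theorem} \cite{St}, \cite[\S4.4, \S5.1]{En}: each cover of a pseudometrizable space is normal and has a locally finite open refinement.
\item {\em Moore's theorem} \cite[5.4.2]{En}: a space is pseudometrizable if it has a countable family $\mathfrak C$ of covers such that for each point $x$ and neighborhood $O$ of $x$ there are a neighborhood $N$ of $x$ and $\W\in\mathfrak C$ with $\St(N,\W)\subset O$. (It is usually stated for $T_0$-spaces; pass to the $T_0$-quotient.)
\end{itemize}

\begin{definition}\label{d:adm}
A family $\mathfrak A$ of covers of a space $X$ is {\em saturated} if
\begin{enumerate}
\item $\mathfrak A$ contains all normal covers;
\item $\mathfrak A$ contains each cover that is refined by a member of $\mathfrak A$;
\item the preimage of a member of $\mathfrak A$ under a continuous map $X\to X$ belongs to $\mathfrak A$;
\item if $\U\in\mathfrak A$ and $\V_U\in\mathfrak A$ for each $U\in\U$, then $\{U\cap V:U\in\U,\ V\in\V_U\}\in\mathfrak A$.
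\end{enumerate}
Suppose that some covers of $X$ are declared {\em basic}. The members of the smallest saturated family containing the basic covers are called {\em admissible}.
\end{definition}

The operation in (4) is due to Ginsburg and Isbell \cite{GI}. We describe it as {\em refining $U$ by $\V_U$}. Some members may be left unrefined, since the cover $\{X\}$ is normal. By (4), finite meets of admissible covers are admissible.

\begin{definition}
A cover $\U$ of $X$ is {\em dissectible} if there are admissible covers $\W_n$ and families $\F_n$ of subsets of $X$, $n\in\IN$, such that $X=\bigcup_n\bigcup\F_n$ and, for every $n$, the sets $\St^2(F,\W_n)$, $F\in\F_n$, are pairwise disjoint and each of them lies in a member of $\U$.
\end{definition}

Dissectibility clearly passes to coarser covers and to preimages under continuous maps $X\to X$. The next lemma is the well-ordering argument from the proof of Stone's theorem.

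\begin{lemma}\label{l:stone}
Let $\{Z_y\}_{y\in Y}$ be a family of sets with union $X$, and let $\W_n$, $n\in\IN$, be admissible covers. Assume that for any $y\in Y$ and $x\in Z_y$ there is $n$ with $\St^4(x,\W_n)\subset Z_y$. Then $\{Z_y\}_{y\in Y}$ is a dissectible cover.
\end{lemma}

\begin{proof}
The sets $Z_y$ are open. Well-order $Y$ and put
$$F_{y,n}=\{x\in X:\St^4(x,\W_n)\subset Z_y\}\setminus\bigcup_{y'<y}Z_{y'},\qquad \F_n=\{F_{y,n}:y\in Y\}.$$
If $y$ is the least index with $x\in Z_y$, then $x\in F_{y,n}$ for some $n$. Also $\St^2(F_{y,n},\W_n)\subset Z_y$. If $y'<y$, then $\St^4(F_{y',n},\W_n)\subset Z_{y'}$ misses $F_{y,n}$. Hence the double stars of $F_{y',n}$ and $F_{y,n}$ are disjoint.
\end{proof}

\begin{theorem}\label{t:crit}
If all basic covers of a space $X$ are dissectible, then all admissible covers of $X$ are normal.
\end{theorem}

\begin{proof}
First we check that the dissectible admissible covers form a saturated family. Conditions (2) and (3) have already been noted. For (1), apply Lemma~\ref{l:stone} to the open unit balls of a continuous pseudometric, taking for $\W_n$ the cover by open balls of radius $\frac1n$.

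For (4), let $(\W_n,\F_n)_{n\in\IN}$ witness the dissectibility of $\U$, and let $(\W_{U,m},\F_{U,m})_{m\in\IN}$ witness that of $\V_U$. Fix $n$ and $m$. For $F\in\F_n$ choose $U(F)\in\U$ containing $\St^2(F,\W_n)$. If a non-empty $W\in\W_n$ lies in $\St^2(F,\W_n)$ for some $F\in\F_n$, then $F$ is unique, and we refine $W$ by $\W_{U(F),m}$. The other members of $\W_n$ are left unrefined. This gives an admissible cover $\W_{n,m}$. For $F\in\F_n$ and $F'\in\F_{U(F),m}$ we have
$$\St^2(F\cap F',\W_{n,m})\subset\St^2(F,\W_n)\cap\St^2(F',\W_{U(F),m}),$$
because each member of $\W_n$ meeting $\St(F,\W_n)$ has been refined by $\W_{U(F),m}$. So the covers $\W_{n,m}$ and the families $\F_{n,m}=\{F\cap F':F\in\F_n,\ F'\in\F_{U(F),m}\}$ witness the dissectibility of the cover in (4).

Thus every admissible cover is dissectible. Consequently, any admissible cover $\U_0$ belongs to a countable family $\mathfrak C$ of admissible covers which is closed under finite meets and satisfies
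\begin{equation}\label{eq:star}
\forall \U\in\mathfrak C\ \ \forall x\in X\ \ \exists\W\in\mathfrak C\ \ \exists U\in\U\quad \St^2(x,\W)\subset U.
\end{equation}
For $A\subset X$ put $A'=\{x:\St(x,\W)\subset A\text{ for some }\W\in\mathfrak C\}$. The sets with $A=A'$ form a topology $\sigma$, weaker than the topology of $X$. By \eqref{eq:star}, each set $A'$ belongs to $\sigma$, and $\U'=\{U':U\in\U\}$ is a cover of $(X,\sigma)$ for every $\U\in\mathfrak C$.

Given $x\in O\in\sigma$, find $\U\in\mathfrak C$ with $\St(x,\U)\subset O$ and take $\W$ from \eqref{eq:star}. Then $N=\St(x,\W)'$ is a $\sigma$-neighborhood of $x$ with $\St(N,\W')\subset O$. By Moore's theorem, $(X,\sigma)$ is pseudometrizable. By Stone's theorem, $\U_0'$ is normal, and hence so is $\U_0$.
\end{proof}

Our first application concerns rectifiable spaces. A {\em topological left-loop} is a space with a point $e$ and continuous operations $xy$ and $x\ld y$ such that $xe=x$ and $x(x\ld y)=y=x\ld(xy)$. A space is rectifiable if and only if it is homeomorphic to a topological left-loop (see \cite[\S3]{BRe}). Such a space is homogeneous. A {\em topological loop} is a topological left-loop with $ex=x$ which also has a continuous right division.

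\begin{theorem}\label{t:sep}
Each separable rectifiable space $X$ is completely regular. If its points are $G_\delta$-sets, then $X$ is submetrizable.
\end{theorem}

\begin{proof}
Consider $X$ as a topological left-loop, and let $\{c_n\}_{n\in\IN}$ be dense in $X$. For a neighborhood $U$ of $e$ put $B(x;U)=\{y:x\ld y\in U,\ y\ld x\in U\}$. Declare the covers $\U_U=\{B(x;U):x\in X\}$ basic. Observe that $\St(A,\U_U)\subset(AU)U$ for all $A\subset X$.

Given a neighborhood $V$ of $e$, we can therefore find $U$ with $\St^2(U,\U_U)\subset V$. The sets $B(c_n;U)$ cover $X$, since each $B(y;U)$ contains some $c_n$. Let $\W_n$ be the meet of the preimages of $\U_U$ under the maps $y\mapsto c_n\ld y$ and $y\mapsto y\ld c_n$. Then $\St^2(B(c_n;U),\W_n)\subset B(c_n;V)$. So the one-element families $\F_n=\{B(c_n;U)\}$ show that $\U_V$ is dissectible.

By Theorem~\ref{t:crit}, each cover $\U_V$ is normal. Hence the set $(eV)V\supset\St(e,\U_V)$ contains the unit ball around $e$ of a continuous pseudometric. The sets $(eV)V$ form a base at $e$ and $X$ is homogeneous, so $X$ is completely regular.

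If $\{e\}$ is a $G_\delta$-set, choose continuous functions $f_k:X\to[0,1]$ whose only common zero is $e$. For $x\ne y$ there is $k$ with $f_k(x\ld x)\ne f_k(x\ld y)$. By density, $f_k(c_n\ld x)\ne f_k(c_n\ld y)$ for some $n$. So countably many continuous functions separate the points of $X$.
\end{proof}

In particular, Atiponrat's question \cite{At} has an affirmative answer for separable topological gyrogroups.

We turn to loops of arbitrary size. A loop is {\em Moufang} if it satisfies the identity
$$((ab)a)c=a(b(ac)).$$
In such a loop $(ab)a=a(ba)$, $a^{-1}(ab)=b=(ba)a^{-1}$ and $(ab)^{-1}=b^{-1}a^{-1}$, where $a^{-1}=a\ld e$ (see \cite[Ch.~VII]{Br}).

\begin{remark}\label{r:ex}
The entourages $\{(x,y):y\in xU\}$ of a topological Moufang loop need not form a base of a quasi-uniformity. So neither Pontryagin's argument nor the theorem of \cite{BR} applies to them. Indeed, let $K=\mathbb F_3(\!(t)\!)$. The well-known formula
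$$xy=\big(x_1+y_1,\ x_2+y_2,\ x_3+y_3,\ x_4+y_4+(x_3-y_3)(x_1y_2-x_2y_1)\big)$$
turns $K^4$ into a commutative topological Moufang loop. For $b\ne0$ and the points $x=(b^{-2},0,0,0)$, $u=(0,b,0,0)$, $v=(0,0,b,0)$ we get $x\ld((xu)v)=(0,b,b,1)$. Hence for $U=\{x:x_4\ne1\}$ there is no neighborhood $V$ of the unit with $(xV)V\subset xU$ for all $x$.
\end{remark}

From now on, $L$ is a topological Moufang loop. We declare basic the covers $\{aO:a\in L\}$, where $O$ runs over all non-empty open subsets of $L$. Our aim is to show that they are dissectible.

It is convenient to work in the $3$-net of $L$. Its space of {\em lines} is the topological sum $\Lambda$ of the three {\em classes} $X_i=L\times\{i\}$, $i\in\mathbb Z/3\mathbb Z$. For lines from different classes put
$$(a,i)\circ(b,i+1)=(b,i+1)\circ(a,i)=\big((ab)^{-1},i+2\big).$$
The equalities $ab=c^{-1}$, $bc=a^{-1}$ and $ca=b^{-1}$ are equivalent. Hence $x\circ(x\circ y)=y$ whenever $x\circ y$ is defined. For a line $x=(a,i)$ the {\em Bol reflection} $s_x:\Lambda\to\Lambda$ is given by
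$$s_x(y)=x\circ y\ \text{ for }y\notin X_i,\qquad s_x(b,i)=(ab^{-1}a,i).$$
The map $(x,y)\mapsto s_x(y)$ is continuous, $s_x(x)=x$, and $s_x$ interchanges the two classes not containing $x$. The following fact is classical (see \cite{FN}, \cite{HN}); we include the short proof.

\begin{proposition}\label{p:net}
Each $s_x$ is an involution. Each element $g$ of the group $G$ generated by the reflections preserves the operation $\circ$ and satisfies $gs_xg^{-1}=s_{gx}$ for all $x\in\Lambda$.
\end{proposition}

\begin{proof}
By cyclic symmetry we may take $x=(a,0)$. Let $(b,0)\circ(c,1)=(d,2)$, that is, $bc=d^{-1}$. The reflection $s_x$ sends these three lines to $(ab^{-1}a,0)$, $((ac)^{-1},2)$ and $((da)^{-1},1)$. By the Moufang identity,
$$(ab^{-1}a)(da)^{-1}=a\big(b^{-1}(a(a^{-1}d^{-1}))\big)=a(b^{-1}(bc))=ac.$$
So $s_x$ preserves $\circ$. A map preserving $\circ$ is determined by its values on two classes. This gives $s_x^2=\mathrm{id}$. It also gives $gs_xg^{-1}=s_{gx}$, since both sides send each line $y$ outside the class of $gx$ to $gx\circ y$.
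\end{proof}

Call a cover of $X_i$ admissible (dissectible) if it is such as a cover of $L$. Both properties are preserved by homeomorphisms between classes. For a non-empty open set $O\subset X_1$, the cover $\{x\circ O:x\in X_0\}$ of $X_2$ is the image of a basic cover under the inversion, and all basic covers arise in this way. Since $G$ induces all permutations of the classes, we obtain:
\begin{equation}\label{eq:adm}
\text{\em $\{x\circ O:x\in X_i\}$ is admissible for any $i\ne j$ and non-empty open $O\subset X_j$.}
\end{equation}

Fix any line $o\in X_1$, and let $\N$ be the family of its neighborhoods in $X_1$. For $A\subset X_1$ denote by $[A]^n$ the set of products of at most $n$ reflections $s_a$ with $a\in A$, including the empty product. For $U,V\in\N$ write $U\ll_nV$ if $g(U)\subset V$ for all $g\in[U]^n$. Since $s_o(o)=o$, for any $V$ and $n$ such a neighborhood $U$ exists. An {\em $A$-step} is a product $s_as_b$ with $a,b\in A$. It preserves each class.

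\begin{definition}
Let $W,V\in\N$. A set $O\subset X_0$ is {\em $(W,V)$-steady} if $x'\circ W\subset x\circ V$ for all $x,x'\in O$. Equivalently, $s_xs_{x'}(W)\subset V$ for all $x,x'\in O$. By $H(W,V)$ we denote the set of points of $X_0$ that have a $(W,V)$-steady neighborhood.
\end{definition}

By continuity, for any $x\in X_0$ and $V\in\N$ there is $W\in\N$ with $x\in H(W,V)$. The difficulty is that $W$ depends on $x$. We shall show that locally, in the sense of a continuous pseudometric, countably many neighborhoods $W$ suffice. Moving $x$ along a chain of steps creates one error term for each step. The following key lemma says that these terms can be arranged in any order.

\begin{lemma}\label{l:sort}
Let $A_1,\dots,A_n\subset X_1$ be open sets, let $t_j$ be an $A_j$-step for $j\le n$, and put $g=t_n\cdots t_1$. For any $x\in X_0$ and any permutation $\pi$ of $\{1,\dots,n\}$ there is a neighborhood $O\subset X_0$ of $x$ with the following property: for all $x',x''\in O$ there are $\e_j\in[A_j]^4$ such that
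$$s_{gx'}s_{gx''}=\e_{\pi(1)}\cdots\e_{\pi(n)}\,s_{x'}s_{x''}.$$
\end{lemma}

\begin{proof}
Put $\lambda_0=(x,x)$. Let $\Gamma$ be the set of maps $\gamma:X_0^2\to G$ such that $\gamma(\lambda_0)=\mathrm{id}$ and both maps $(\lambda,z)\mapsto\gamma(\lambda)^{\pm1}(z)$ are continuous on $X_0^2\times\Lambda$. It is a group under pointwise composition, and it is normalized by the constant maps. It contains the map $\delta:(x',x'')\mapsto s_{x'}s_{x''}$.

Let $\Gamma_j$ consist of those elements of $\Gamma$ that can be written as $s_{p_1}s_{p_2}s_{p_3}s_{p_4}$, where the maps $p_i:X_0^2\to\Lambda$ are continuous and $p_i(\lambda_0)\in A_j$. For $\gamma\in\Gamma$ we have $\gamma s_{p_i}\gamma^{-1}=s_{\gamma p_i}$, and the continuous map $\gamma p_i:\lambda\mapsto\gamma(\lambda)(p_i(\lambda))$ agrees with $p_i$ at $\lambda_0$. So $\Gamma_j$ is invariant under conjugation by elements of $\Gamma$.

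If $t_j=s_as_b$ and $\gamma\in\Gamma$, then
\begin{equation}\label{eq:comm}
t_j\gamma t_j^{-1}=(s_as_bs_{\gamma b}s_{\gamma a})\,\gamma,
\end{equation}
and the factor in parentheses belongs to $\Gamma_j$. By induction, $g\delta g^{-1}\in\Gamma_n\cdots\Gamma_1\delta$. The invariance under conjugation yields $\Gamma_i\Gamma_j=\Gamma_j\Gamma_i$. Hence $g\delta g^{-1}\in\Gamma_{\pi(1)}\cdots\Gamma_{\pi(n)}\delta$.

Since $A_j$ is open, an element of $\Gamma_j$ takes values in $[A_j]^4$ near $\lambda_0$. It remains to note that $gs_{x'}s_{x''}g^{-1}=s_{gx'}s_{gx''}$.
\end{proof}

\begin{lemma}\label{l:count}
For every $V\in\N$ there is a continuous pseudometric $d$ on $X_0$ such that each open unit ball of $d$ is covered by countably many sets $H(W,V)$, $W\in\N$.
\end{lemma}

\begin{proof}
Put $U_0=V$ and choose $U_k\in\N$ with $U_k\ll_{2^{k+2}}U_{k-1}$ for $k\ge1$. Let $d(x,y)$ be the infimum of $1$ and of all sums $\sum_{j=1}^n2^{-k_j}$ such that $k_j\ge1$ and $y=t_n\cdots t_1x$ for some $U_{k_j}$-steps $t_j$. This is a pseudometric. It is continuous because $d(x,\cdot)\le2^{-k}$ on the neighborhood $\{s_ws_ox:w\in U_k\}=U_k\circ(o\circ x)$ of $x$.

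Fix $c\in X_0$. For every $m\ge1$ choose $W_m\in\N$ with $c\in H(W_m,U_m)$. Let $d(c,x)<1$. Then $x=gc$, where $g=t_n\cdots t_1$ is as above and $\sum_j2^{-k_j}<1$. So each value $k$ occurs fewer than $2^k$ times among the numbers $k_j$. Take $m\ge1$ with $k_j\le m$ for all $j$.

Apply Lemma~\ref{l:sort} at the point $c$, arranging the indices so that the numbers $k_j$ do not decrease from left to right. We obtain a neighborhood $O$ of $c$ such that
$$s_{gc'}s_{gc''}\in[U_1]^{2^3}[U_2]^{2^4}\cdots[U_m]^{2^{m+2}}\,s_{c'}s_{c''}\quad\text{for all }c',c''\in O.$$
We may assume that $O$ is $(W_m,U_m)$-steady. Then $s_{c'}s_{c''}$ sends $W_m$ into $U_m$, the next block sends $U_m$ into $U_{m-1}$, and so on down to $U_0=V$. Thus $g(O)$ is a $(W_m,V)$-steady neighborhood of $x$, and $x\in H(W_m,V)$.
\end{proof}

The steady neighborhoods just found may be too small to form an admissible cover. The next two lemmas replace them with larger ones. For $U\in\N$ and $c\in X_0$ put $P(c;U)=U\circ(o\circ c)$. This is a neighborhood of $c$, and any two of its points are connected by a $U$-step. The cover $\{P(c;U):c\in X_0\}=\{z\circ U:z\in X_2\}$ is admissible by \eqref{eq:adm}.

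\begin{lemma}\label{l:local}
For every $V\in\N$ there are $V_1,U\in\N$ with the following property. For any $W\in\N$ and $c\in H(W,V_1)$ there is an admissible cover of $X_0$ such that each of its members meeting $P(c;U)$ is $(W,V)$-steady.
\end{lemma}

\begin{proof}
Take $V_1\ll_4V$. Fix $p\in X_0$ and put $q=o\circ p\in X_2$, so that $q\circ p=o$. Choose neighborhoods $M\subset X_2$ of $q$ and $N\subset X_0$ of $p$ with $M\circ N\subset V_1$. Then choose $U\in\N$ and a neighborhood $N_1\subset X_0$ of $p$ with $U\circ N_1\subset M$.

Now let $c\in H(W,V_1)$. For $\lambda=(x,x',x'')\in X_0^3$ put
$$\gamma_\lambda=s_{x'}s_{x''}s_{o\circ x}s_{o\circ c}.$$
This map preserves each class, and it is the identity for $\lambda=(c,c,c)$. So there are a neighborhood $N_2\subset N_1$ of $p$ and a $(W,V_1)$-steady neighborhood $O$ of $c$ such that $\gamma_\lambda(N_2)\subset N$ for all $\lambda\in O^3$. For each $y\in M$ choose a neighborhood $O_y\subset O$ of $c$ such that $\gamma_\lambda(y)\in M$ for all $\lambda\in O_y^3$. For $y\in X_2\setminus M$ put $O_y=O$.

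By \eqref{eq:adm}, the cover $\{s_{o\circ c}(y\circ N_2):y\in X_2\}$ of $X_0$ is admissible. For each $y$, so is the cover $\{s_ws_o(O_y):w\in X_1\}=\{w\circ(o\circ O_y):w\in X_1\}$. Therefore the sets
$$s_{o\circ c}(y\circ N_2)\cap s_ws_o(O_y),\qquad y\in X_2,\ w\in X_1,$$
form an admissible cover. Suppose that one of them contains a point $z\in P(c;U)$. We claim that $s_ws_o(O_y)$ is then $(W,V)$-steady.

The line $u=s_{o\circ c}(z)$ belongs to $U$ and equals $y\circ r$ for some $r\in N_2$. Hence $y=u\circ r\in M$. Also $z=w\circ(o\circ x)$ for some $x\in O_y$, and so
$$w=s_{o\circ x}(z)=s_{o\circ x}s_{o\circ c}(y\circ r).$$
Take any $x',x''\in O_y$, and put $\delta=s_{x'}s_{x''}$ and $\lambda=(x,x',x'')$. Then
$$\delta w=\gamma_\lambda(y)\circ\gamma_\lambda(r)\in M\circ N\subset V_1.$$
The case $x'=x''$ gives $w\in V_1$. The steadiness of $O$ gives $\delta(W)\subset V_1$, and in particular $\delta o\in V_1$. For $t=s_ws_o$ we have, as in \eqref{eq:comm},
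$$s_{tx'}s_{tx''}=t\delta t^{-1}=(s_ws_os_{\delta o}s_{\delta w})\,\delta\in[V_1]^4\,\delta.$$
This map sends $W$ into $V$, which proves the claim.
\end{proof}

\begin{lemma}\label{l:global}
Let $V\in\N$.
\begin{enumerate}
\item There is an admissible cover of $X_0$ each member of which is $(W,V)$-steady for some $W\in\N$.
\item There is $V^*\in\N$ such that for every $W\in\N$ some admissible cover $\W$ of $X_0$ has the following property: if $x\in H(W,V^*)$, then each member of $\W$ meeting $\St^3(x,\W)$ is $(W,V)$-steady.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $V_1$ and $U$ from Lemma~\ref{l:local}, and choose $V^*\ll_{16}V_1$. Shrinking $U$, we may assume that $U\subset V^*$.

(1) For each $c\in X_0$ choose $W$ with $c\in H(W,V_1)$, and refine $P(c;U)$ by the cover given by Lemma~\ref{l:local}.

(2) Fix $W$. Refine $P(c;U)$ by the cover given by Lemma~\ref{l:local} if $c\in H(W,V_1)$, and leave it unrefined otherwise. Let $\W$ be the resulting cover. Suppose that $x\in H(W,V^*)$ and that a member $E$ of $\W$, obtained from $P(c;U)$, meets $\St^3(x,\W)$. Then $c=gx$ for a product $g$ of four $U$-steps. By Lemma~\ref{l:sort}, for $x',x''$ close to $x$ the map $s_{gx'}s_{gx''}$ belongs to $[U]^{16}s_{x'}s_{x''}$, and so sends $W$ into $V_1$. Hence $c\in H(W,V_1)$, and $E$ is $(W,V)$-steady.
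\end{proof}

\begin{proposition}\label{p:diss}
Each basic cover of a topological Moufang loop is dissectible.
\end{proposition}

\begin{proof}
Since $o\in X_1$ was arbitrary, it suffices to consider the cover $\{y\circ O:y\in X_0\}$ for $O\in\N$. We work with its image $\{s_o(y\circ O):y\in X_0\}$, which is a cover of $X_0$.

{\em Step 1.} We construct a tree $A$ of height $\omega$. Each $\alpha\in A$ will carry a neighborhood $V_\alpha\in\N$, a cozero set $Q_\alpha\subset X_0$ and an admissible cover $\W_\alpha$ of $X_0$. At the root these are $O$, $X_0$ and $\{X_0\}$.

Given $\alpha$, take the neighborhood $V_\alpha^*$ from Lemma~\ref{l:global}(2). By Lemma~\ref{l:count} and Stone's theorem, $X_0$ has a locally finite cover $\mathcal D_\alpha$ by cozero sets such that each $D\in\mathcal D_\alpha$ is contained in $\bigcup_{m\in\IN}H(W_{D,m},V_\alpha^*)$ for some $W_{D,m}\in\N$. The successors of $\alpha$ are the triples $\beta=(\alpha,D,m)$ with $D\in\mathcal D_\alpha$ and $m\in\IN$. Put $Q_\beta=Q_\alpha\cap D$ and $V_\beta=W_{D,m}$. Let $\W_\beta$ be the cover given by Lemma~\ref{l:global}(2) for $V=V_\alpha$ and $W=V_\beta$. Then:
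\begin{itemize}
\item[(a)] for any $\alpha\in A$ and $x\in Q_\alpha$ there is a successor $\beta$ of $\alpha$ such that $x\in Q_\beta$ and each member of $\W_\beta$ meeting $\St^3(x,\W_\beta)$ is $(V_\beta,V_\alpha)$-steady.
\end{itemize}

{\em Step 2.} We combine the covers $\W_\alpha$ into a single sequence. The nodes obtained with a fixed finite sequence of numbers $m$ index a locally finite family of sets $Q_\alpha$. So $A$ is the union of an increasing sequence of sets $I_n$, $n\ge1$, such that each indexed family $(Q_\alpha)_{\alpha\in I_n}$ is locally finite. Write $Q_\alpha=\{x:f_\alpha(x)>0\}$ for a continuous function $f_\alpha:X_0\to[0,1]$. Then
$$\rho_n(x,x')=\sum_{\alpha\in I_n}|f_\alpha(x)-f_\alpha(x')|$$
is a continuous pseudometric. Take the normal cover by open $\rho_n$-balls of radius $\frac1n$. Refine the ball with center $z$ by the meet of the finitely many covers $\W_\alpha$ with $\alpha\in I_n$ and $z\in Q_\alpha$. This gives an admissible cover $\C_n$, and:
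\begin{itemize}
\item[(b)] if $x\in Q_\alpha$, then for all sufficiently large $n$ each member of $\C_n$ meeting $\St^3(x,\C_n)$ lies in $Q_\alpha$ and in a member of $\W_\alpha$.
\end{itemize}
Indeed, the points of such a member and the center of its ball are at $\rho_n$-distance at most $\frac8n$ from $x$. They belong to $Q_\alpha$ as soon as $\alpha\in I_n$ and $\frac8n<f_\alpha(x)$.

{\em Step 3.} For $y\in X_0$ put
$$Z_y=\{x\in X_0:\text{there is $\alpha\in A$ with $x\in Q_\alpha$ and $x\circ V_\alpha\subset y\circ O$}\}.$$
The root shows that $y\in Z_y$. Since $o\in V_\alpha$ for all $\alpha$, we have $Z_y\subset s_o(y\circ O)$. So it remains to check that the sets $Z_y$ and the covers $\C_n$ satisfy the assumption of Lemma~\ref{l:stone}.

Let $x\in Z_y$, as witnessed by $\alpha_0\in A$. Applying (a) four times at the point $x$, choose successive nodes $\alpha_1,\dots,\alpha_4$. Take $n$ so large that (b) holds for $x$ and each of these nodes.

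Let $x_4\in\St^4(x,\C_n)$. There are points $x=x_0,x_1,\dots,x_4$ such that any two consecutive ones lie in a member of $\C_n$ meeting $\St^3(x,\C_n)$. Fix $i\in\{1,\dots,4\}$. By (b), any two consecutive points also lie in a member of $\W_{\alpha_i}$. In particular, $x_{i-1}\in\St^3(x,\W_{\alpha_i})$. By (a), the points $x_{i-1}$ and $x_i$ lie in a $(V_{\alpha_i},V_{\alpha_{i-1}})$-steady set. Therefore
$$x_4\circ V_{\alpha_4}\subset x_3\circ V_{\alpha_3}\subset\dots\subset x_0\circ V_{\alpha_0}\subset y\circ O.$$
Moreover, $x_4\in Q_{\alpha_4}$ by (b). Thus $x_4\in Z_y$, and $\St^4(x,\C_n)\subset Z_y$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{t:main}
For any topological Moufang loop $L$ and any neighborhood $V$ of its unit there is a continuous pseudometric $d$ on $L$ such that $b\in aV$ for all $a,b\in L$ with $d(a,b)<1$.
\end{theorem}

\begin{proof}
By Proposition~\ref{p:diss} and Theorem~\ref{t:crit}, all admissible covers of $L$ are normal. Apply Lemma~\ref{l:global}(1) to the line $o=(e,1)$ and its neighborhood $V\times\{1\}$. Let $d$ be a continuous pseudometric on $L=X_0$ whose open unit balls refine the resulting cover. If $d(a,b)<1$, then $(a,0)$ and $(b,0)$ lie in a common member of this cover. Hence $(b,0)\circ o\in(a,0)\circ(V\times\{1\})$. This means that $b^{-1}\in(aV)^{-1}$, that is, $b\in aV$.
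\end{proof}

The function $b\mapsto\min\{1,d(a,b)\}$ vanishes at $a$ and equals $1$ outside $aV$. Since the sets $aV$ form a base at $a$, we obtain the promised extension of Pontryagin's theorem.

\begin{corollary}
Each topological Moufang loop is completely regular. Consequently, for topological Moufang loops
$$T_0\ \Leftrightarrow\ T_1\ \Leftrightarrow\ T_2\ \Leftrightarrow\ T_3\ \Leftrightarrow\ T_{3\frac12}.$$
\end{corollary}

The next corollary answers the second question of Arhangel'skii and Tkachenko for Moufang loops.

\begin{corollary}
A topological Moufang loop is submetrizable if and only if its unit is a $G_\delta$-point.
\end{corollary}

\begin{proof}
Necessity is clear. Let $\{e\}=\bigcap_nV_n$ for some neighborhoods $V_n$, and let $d_n$ be the pseudometric given by Theorem~\ref{t:main} for $V_n$. The pseudometric $d=\sum_n2^{-n}\min\{1,d_n\}$ is continuous. If $d(a,b)=0$, then $a\ld b\in\bigcap_nV_n$, and so $a=b$.
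\end{proof}

Theorem~\ref{t:main} also allows us to pass from local properties to global ones.

\begin{corollary}
A Hausdorff topological Moufang loop $L$ is paracompact provided that some neighborhood $V$ of its unit has paracompact closure.
\end{corollary}

\begin{proof}
The cover $\{aV:a\in L\}$ is normal, so it has a locally finite open refinement. The closures of the members of this refinement form a locally finite family of closed paracompact subspaces with union $L$. Such a union is paracompact by \cite[5.1.34]{En}.
\end{proof}

\begin{remark}
The Moufang identity was used only to obtain the symmetric $3$-net and its reflections (Proposition~\ref{p:net}). The net of a left Bol loop, in particular of a gyrogroup, is only guaranteed to have reflections in the lines of one class. This is not enough for Lemma~\ref{l:sort}, where the steps and the maps $s_{x'}s_{x''}$ come from two different classes. By Theorem~\ref{t:sep}, a counterexample to the following form of Atiponrat's question cannot be separable.
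\end{remark}

\begin{problem}
Is each topological left Bol loop completely regular?
\end{problem}

\end{document}
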